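\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Rej}{\mathit{Rej}}

\title{A short proof of the hardness of\\ Herbrand consistency search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Pudl\'ak proved that every total polynomial search problem reduces
  to the problem of satisfying a given conjunction of term instances
  of some fixed consistent universal sentence. We give a simpler proof.
  The idea is to measure the time of a computation by the word that
  the machine has read so far. The input then needs no axiomatization,
  and a sentence with four axioms and two variables is enough.
\end{abstract}

\section{Introduction}

Let $\Phi$ be a consistent universal sentence with matrix $\phi$. A
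model of $\Phi$ assigns truth values to all term instances of atomic
formulas, so any finite conjunction of term instances of $\phi$ is
propositionally satisfiable. The task of finding a satisfying
assignment is the \emph{Herbrand consistency search} for $\Phi$. It was
introduced by Pudl\'ak~\cite{herbrand}, whose main theorem says that
every total polynomial search problem reduces to a problem of this
kind. In~\cite[Section~4.3]{finite} he used the theorem to restate the
conjecture that no total polynomial search problem is complete.

The only earlier proof that we know of is the one
in~\cite{herbrand}. It describes the computation of a verifier by an
array with three arguments: the input, the time and the tape square.
The input is a term, while time and squares are numerals. Much of the
work goes into moving the $i$th bit of the term to the square named by
the $i$th numeral. This takes an equality predicate, a successor
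function proved to be injective, a length function and a bit predicate.
It accounts for six of the ten groups of axioms and for both lemmas of
that proof, which supply propositional derivations of facts about
numerals and bits.

We avoid this step altogether. Our machine receives one letter in each
step, first the bits of the input and then a padding letter. We name a
moment of time by the word received up to that moment, so \emph{one
term serves as both the input and the clock}. The letter needed in a
step is the outermost function symbol of this term, and the transition
axioms can read it directly. What remains of the sentence is the
initial configuration, the transition rule, and the statement that the
machine does not reject.

The ingredients are known. Describing a computation by local conditions
on an array is the classical method of B\"uchi~\cite{buchi} and
Cook~\cite{cook}. From~\cite{herbrand} we keep the representation of
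words by unary function symbols, the coding of squares by bit vectors,
and the axiom forbidding rejection. Machines that receive their input
gradually are known as on-line machines~\cite{hennie}. Naming a state
by the term that lists the actions leading to it is the idea of the
situation calculus, and our transition axioms resemble its successor
state axioms~\cite{reiter}. Our contribution is the observation that
this way of naming states makes the input coding of~\cite{herbrand}
unnecessary.

\section{Preliminaries}

The setting is that of~\cite{herbrand}: first order logic without
equality, with constants and function symbols. In propositional
reasoning, each atomic formula is treated as a propositional variable,
and different atomic formulas are different variables. We write $0$ and
$1$ for the truth values.

\begin{definition}
  Let $\Phi=\forall x_1\dots\forall x_k\,\phi(x_1,\dots,x_k)$ be
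  consistent, with $\phi$ open. An instance of the problem $HCS(\Phi)$
  is a list of terms $\tau_{ij}$, $1\le i\le n$, $1\le j\le k$. A
  solution is an assignment of truth values to the atomic subformulas
  of $\bigwedge_{i=1}^n\phi(\tau_{i1},\dots,\tau_{ik})$ that satisfies
  this conjunction.
\end{definition}

\begin{definition}
  Let $R(x,y)$ be a polynomial time relation on binary words and $p$ a
  polynomial. Call $y$ a \emph{solution} for $x$ if $|y|\le p(|x|)$ and
  $R(x,y)$. If every $x$ has a solution, the task of finding one is a
  \emph{total polynomial search problem}. It is \emph{many-one
  polynomially reducible} to a search problem $S$ if from $x$ one can
  compute an instance of $S$, and from $x$ and any solution of that
  instance a solution for $x$, both in polynomial time.
\end{definition}

\section{Main result}

\begin{theorem}[Pudl\'ak]\label{main}
  Every total polynomial search problem $R$ is many-one polynomially
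  reducible to $HCS(\Phi)$ for some consistent universal sentence
  $\Phi$.
\end{theorem}

\begin{proof}
We describe a machine that guesses a solution and checks it, and a
sentence $\Phi$ saying that its guesses never lead to rejection. The
totality of $R$ will give a model of $\Phi$, and a satisfying assignment
will give good guesses for a particular input.

\medskip\noindent\emph{The machine.}
Let $\Sigma=\{0,1,\#\}$. We use a Turing machine $M$ with one tape,
whose squares are numbered $0,1,2,\dots$. It starts on square $0$ of the
blank tape and never tries to move off the left end. In every step it is
handed a \emph{letter} $a\in\Sigma$ and a \emph{choice bit} $b$. These,
together with the state and the scanned symbol, determine the move. The
program of $M$ is as follows.
\begin{enumerate}
\item[(a)] Copy the letters to the tape, one in each step, until the
  first $\#$ arrives. Let $x$ be the binary word copied. Choice bits
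  are ignored up to and including this step, and letters are ignored
  after it.
\item[(b)] Compute $p(|x|)$ and use choice bits to write down an
  arbitrary binary word $y$ with $|y|\le p(|x|)$.
\item[(c)] Decide $R(x,y)$, enter the accepting or the rejecting state
  accordingly, and stay in that configuration forever.
\end{enumerate}
There is a polynomial $q$ such that, whatever the choice bits are, $M$
has accepted or rejected after $q(|x|)$ steps.

The \emph{content} of a square is its tape symbol, together with the
state of $M$ if the head is on it. We identify the possible contents
with distinct strings in $\{0,1\}^d$, for a constant $d$. Let $\alpha$
be the initial content of square $0$, let $\beta$ be the content of a
blank square without the head, and let $\Rej$ be the set of contents
that include the rejecting state. The head moves by at most one square
in a step. Hence for each $a\in\Sigma$ there is a Boolean function
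$\delta_a:\{0,1\}^{1+3d}\to\{0,1\}^d$ such that a step with letter $a$
and choice bit $b$ changes the content $c_i$ of square $i$ to
\[
  \delta_a(b,c_{i-1},c_i,c_{i+1}),\qquad\text{where }c_{-1}:=\beta .
\]

\medskip\noindent\emph{The sentence.}
The language has a constant $\Lambda$, unary function symbols $f_a$ for
$a\in\Sigma$, a unary relation symbol $G$, and binary relation symbols
$C_1,\dots,C_d$. We write $\tau a$ for $f_a(\tau)$. Thus the closed
terms are the words over $\Sigma$, with $\Lambda$ as the empty word. We
write $C(u,s)$ for the tuple $(C_1(u,s),\dots,C_d(u,s))$. It is meant to
be the content of square $|s|$ after the letters of $u$ have been
received, and $G(u)$ is meant to be the next choice bit. The axioms are
\begin{enumerate}
\item $C(\Lambda,\Lambda)\equiv\alpha$ \ and \
      $C(\Lambda,s\#)\equiv\beta$;
\item $C(ua,\Lambda)\equiv
      \delta_a\bigl(G(u),\,\beta,\,C(u,\Lambda),\,C(u,\#)\bigr)$
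      \ for each $a\in\Sigma$;
\item $C(ua,s\#)\equiv
      \delta_a\bigl(G(u),\,C(u,s),\,C(u,s\#),\,C(u,s\#\#)\bigr)$
      \ for each $a\in\Sigma$;
\item $C(u,s)\notin\Rej$.
\end{enumerate}
Here $\equiv$ is coordinatewise equivalence. Each axiom is a Boolean
condition on finitely many atomic formulas, so it can be written as an
open formula. Let $\phi(u,s)$ be their conjunction and let
$\Phi:=\forall u\forall s\,\phi(u,s)$.

\medskip\noindent\emph{Consistency.}
Since $R$ is total, we can fix for every binary word $x$ a sequence of
choice bits $b^x_0,b^x_1,\dots$ with which $M$ accepts $x$. Take the
universe $\Sigma^*$, where $\Lambda$ is the empty word and $f_a$ appends
$a$. Put $G(u)=b^x_{|u|}$ if $u$ begins with $x\#$ for a binary word
$x$, and $G(u)=0$ if $u$ contains no $\#$. Let $K(\Lambda)$ be the
initial configuration of $M$, and let $K(ua)$ result from $K(u)$ by one
step with letter $a$ and choice bit $G(u)$. Interpret $C(u,s)$ as the
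content of square $|s|$ in $K(u)$.

Axioms 1--3 hold by this definition. If $u$ contains no $\#$, then in
$K(u)$ the machine is still copying. If $u$ begins with $x\#$, then by
the last sentence of (a), $K(u)$ is a configuration of the accepting
computation that we fixed for $x$. In neither case is $K(u)$ rejecting,
so axiom 4 holds too.

\medskip\noindent\emph{The reduction.}
Given $x$, put $T=q(|x|)$. Let $a_0a_1a_2\dots$ be the sequence
$x\#\#\#\dots$, and let $u_t$ be its prefix of length $t$. We ask for an
assignment $A$ satisfying
\begin{equation}\label{query}
  \bigwedge_{t=0}^{T}\ \bigwedge_{i=0}^{2T}\ \phi(u_t,\#^i).
\end{equation}
This formula can be written down in polynomial time. Atomic formulas
that do not occur in it are given the value $0$. Having received $A$, we
run $M$ for $T$ steps, using the letter $a_t$ and the choice bit
$A(G(u_t))$ in step $t=0,\dots,T-1$. We output the word $y$ written in
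phase (b). This also takes polynomial time, and it remains to show that
the run accepts.

Let $c_{t,i}$ be the content of square $i$ after $t$ steps of this run.
We show by induction on $t\le T$ that
\begin{equation}\label{agree}
  A\bigl(C(u_t,\#^i)\bigr)=c_{t,i}\qquad\text{whenever }t+i\le 2T.
\end{equation}
For $t=0$ this is axiom 1. Suppose that $t<T$ and $(t+1)+i\le 2T$, and
note that $u_{t+1}$ is the very term $u_ta_t$. If $i=0$, use axiom 2 in
the conjunct $\phi(u_t,\Lambda)$. If $i>0$, use axiom 3 in the conjunct
$\phi(u_t,\#^{i-1})$. In both cases take $a=a_t$. The right-hand side
mentions $C(u_t,\#^j)$ only for $j\le i+1$, so the induction hypothesis
applies and gives, with $c_{t,-1}:=\beta$,
\[
  A\bigl(C(u_{t+1},\#^i)\bigr)
  =\delta_{a_t}\bigl(A(G(u_t)),\,c_{t,i-1},\,c_{t,i},\,c_{t,i+1}\bigr)
  =c_{t+1,i}.
\]

After $T$ steps the head is on some square $i\le T$. By (\ref{agree})
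and axiom 4 in the conjunct $\phi(u_T,\#^i)$, we have
$c_{T,i}\notin\Rej$. By then $M$ has either accepted or rejected, so it
has accepted. Hence $y$ is a solution for $x$.
\end{proof}

\section{Conclusions}

The proof gives slightly more than Theorem~\ref{main} states. The
sentence $\Phi$ has two variables, as against four in~\cite{herbrand},
and its relation symbols are at most binary.

The number of variables cannot be lowered further unless all total
polynomial search problems are solvable in polynomial time. By a theorem
of Gurevich, every consistent equality-free sentence with prefix
$\exists^*\forall\exists^*$ has a finite model, even when function
symbols are allowed (see~\cite[Chapter~6]{bgg}). So a consistent
universal sentence $\Phi$ with one variable has a finite model, and
evaluating the given terms in that fixed model solves $HCS(\Phi)$ in
polynomial time.

\end{document}
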